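\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\square^{\alpha}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{\bf $\alpha$-Modulation Spaces and the Cubic Schr\"odinger Equation: Large Data Scattering below the Critical Sobolev Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the defocusing cubic Schr\"odinger equation on $\R^3$ with large data in $\alpha$-modulation spaces. First, for every $0\le\alpha<1$ and all $0<p,q<2$, we prove global existence and scattering for all data in certain spaces $M^{s,\alpha}_{p,q}$ whose Sobolev regularity is strictly below the critical value $1/2$. No smallness, symmetry or randomization is assumed. Next, for $\alpha=0$ we show that the equation is globally well posed in the algebra $M^s_{p,1}$ if $1\le p<2$ and $s>\frac12-\frac1{62}(\frac2p-1)$. Finally, we show that the condition $q<2$ is necessary for our estimate, and that for $p=q=1$ and $\alpha\ge3/8$ our range $s>2\alpha$ is optimal up to the endpoint. At $\alpha=3/8$ the data need only slightly more than $3/16$ of a derivative in $L^2$.

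\medskip
\noindent{\bf Key words.} $\alpha$-modulation space, Nonlinear Schr\"odinger equation, Large data, Scattering, Interaction Morawetz estimate.

\medskip
\noindent{\bf AMS subject classifications.} 35Q55, 42B35, 42B37

\section{Introduction and definition}

A function can be measured by cutting its Fourier transform into pieces, and the size of the pieces decides which features are seen. Dyadic annuli give the Besov spaces, which are adapted to dilations. Unit cubes give Feichtinger's modulation spaces \cite{F}, which are adapted to Galilean transformations. Gr\"obner's $\alpha$-modulation spaces \cite{Gb} use balls of radius $|\xi|^\alpha$ around the frequency $\xi$. Han and Wang \cite{HW} worked out their embeddings, interpolation and products with nonlinear dispersive equations in view.

The attraction of these spaces is that they contain data too rough for the Sobolev theory. The basic example is
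\begin{equation}\label{nls}
iu_t+\Delta u=|u|^2u,\qquad u(0)=u_0,\qquad x\in\R^3,
\end{equation}
whose critical space is $\dot H^{1/2}$. Local solutions, and global solutions for small data, exist in modulation and $\alpha$-modulation spaces that are not contained in $H^{1/2}$; see \cite{WZG,WH,BO,HW2}. Ruzhansky, Sugimoto and Wang \cite{RSW} asked what happens for large data. On the line, where the cubic equation is integrable, this is now understood even without decay, by the work of Klaus \cite{Kl} and of Kotani, Wang, Xu and Zhang \cite{KWXZ}.

For \eqref{nls}, the large data theory below the energy space began with Bourgain \cite{Bo2} and with Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Dodson \cite{Do2} and Shen and Wu \cite{SW} treated data in $\dot H^{1/2}$ with additional integrability. Recently Su and Zhao \cite{SZ} obtained global well-posedness and scattering in $H^s$ for all $s>1/2$. All these results on \eqref{nls} need at least half a derivative in $L^2$.

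The purpose of this paper is to go below that level. Our main result, Theorem \ref{main}, gives global solutions and scattering for arbitrary data in $\alpha$-modulation spaces of supercritical Sobolev regularity, for each $\alpha<1$. For $p=q=1$ and $\alpha\ge3/8$ it covers, apart from the endpoint, every regularity at which our space-time estimate can hold even for small data. Theorem \ref{mod} answers the question of \cite{RSW} for \eqref{nls} in a range of algebras $M^s_{p,1}$ with $s<1/2$. The case $p=2$, and in particular $M_{2,1}$, is not settled here.

We now fix the notation. We write $X\lesssim Y$ for $X\le CY$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$. We write $L^aL^b$ for $L^a_tL^b_x$, and $L^a_{t,x}$ when $a=b$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Let $\rho$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For dyadic $L$ put
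\[
f_{\le L}=P_{\le L}f=\mathscr F^{-1}\rho(\xi/L)\mathscr Ff,\qquad f_{>L}=f-f_{\le L},\qquad f_L=f_{\le L}-f_{\le L/2}.
\]
Let $0\le\alpha<1$. For $k\in\mathbb Z^3$ set
\[
K_k=\langle k\rangle^{\frac1{1-\alpha}},\qquad \xi_k=\langle k\rangle^{\frac\alpha{1-\alpha}}k .
\]
Take a smooth partition of unity $\{\eta^\alpha_k\}$ as in \cite{HW}. Thus $\eta^\alpha_k$ is supported in $B(\xi_k,CK_k^\alpha)$ and $|D^\delta\eta_k^\alpha|\lesssim K_k^{-\alpha|\delta|}$. With $\bx_k=\mathscr F^{-1}\eta^\alpha_k\mathscr F$, the space $M^{s,\alpha}_{p,q}$ is defined by
\[
\|f\|_{M^{s,\alpha}_{p,q}}=\big\|K_k^s\|\bx_kf\|_p\big\|_{\ell^q(\mathbb Z^3)}<\infty ,
\]
and $M^s_{p,q}=M^{s,0}_{p,q}$, $M_{p,q}=M^0_{p,q}$.

The rest of the paper is arranged in five sections. Section 2 collects the known estimates that we use. In Section 3 we split the solution, after a short time, into a dispersed wave and a smoother remainder. Section 4 contains the main theorem and its proof. In Section 5 we deduce global well-posedness in $M^s_{p,1}$. The counterexamples are given in Section 6.

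\section{Some basic properties}

\begin{prop}[{\bf \cite{HW}, Embedding and interpolation}]\label{emb}
{\rm (i)} $M^{s_1,\alpha}_{p_1,q_1}\subset M^{s_2,\alpha}_{p_2,q_2}$ if $p_1\le p_2$, $q_1\le q_2$ and $s_1\ge s_2+3\alpha(\frac1{p_1}-\frac1{p_2})$.\\
{\rm (ii)} $M^{s,\alpha}_{2,2}=H^s$.\\
{\rm (iii)} For fixed $\alpha$, complex interpolation of the spaces $M^{s,\alpha}_{p,q}$ is affine in $(s,1/p,1/q)$.
\end{prop}

For a time interval $I$ with left endpoint $a$, let
\[
\|z\|_{S(I)}=\|z(a)\|_2+\|(i\partial_t+\Delta)z\|_{L^1L^2+L^{10/7}_{t,x}} .
\]

\begin{prop}[{\bf \cite{KT,Bo1,KV}, Strichartz and bilinear estimates}]\label{str}
The following hold on $I\times\R^3$.\\
{\rm (i)} $\|z\|_{L^\infty L^2\cap L^2L^6}\lesssim\|z(a)\|_2+\|(i\partial_t+\Delta)z\|_{L^1L^2+L^{10/7}_{t,x}+L^2L^{6/5}}$.\\
{\rm (ii)} If $z$ has spectrum in a ball of radius $r$, then $\|z\|_{L^5_{t,x}}\lesssim|I|^\theta r^{\frac12+2\theta}\|z\|_S$ for $0\le\theta\le\frac15$.\\
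{\rm (iii)} If moreover the spectrum of $z'$ has distance at least $d$ from the centre of this ball, then $\|zz'\|_{L^2_{t,x}}\lesssim rd^{-1/2}\|z\|_S\|z'\|_S$.
\end{prop}

Part (ii) is (i) combined with the inequalities of Bernstein and H\"older. Part (iii) is Bourgain's estimate after a Galilean transformation.

\begin{lem}[{\bf \cite{CKSTT,CKSTT2}, Interaction Morawetz inequality}]\label{mor}
Let $iz_t+\Delta z=F$ on a compact interval, with $z,F\in C_tH^\infty$. Suppose that $\|z(t)\|_2^2\le m$ and $\|\nabla z(t)\|_2^2\le E$. Put $A=\frac x{|x|}*|z|^2$ and
\[
\mathcal M(F)=\re\iint A\cdot(\bar F\nabla z-\bar z\nabla F)=\re\iint\bar F\,(2A\cdot\nabla z+z\dv A).
\]
Then $|A|\le m$, $|\nabla A|\lesssim(mE)^{1/2}$, $\dv A\ge0$, and
\[
4\pi\|z\|^4_{L^4_{t,x}}+\mathcal M(F)\le 2m^{3/2}E^{1/2}+2(mE)^{1/2}\|\im(\bar zF)\|_{L^1_{t,x}} .
\]
If $G$ is real, then $\mathcal M(Gz)=-\iint|z|^2A\cdot\nabla G$.
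\end{lem}

This is the standard inequality obtained by differentiating $\int A\cdot\im(\bar z\nabla z)$ in time. The bound on $\nabla A$ is Hardy's inequality.

\begin{lem}[{\bf Wave packets}]\label{pack}
We have $e^{it\Delta}\bx_kf=\phi_k(t)*\bx_kf$, where
\[
|\phi_k(t,x)|\lesssim K_k^{3\alpha/2}R^{-3/2}\Big\langle\frac{x-2t\xi_k}R\Big\rangle^{-4},\qquad R=K_k^{-\alpha}\langle K_k^{2\alpha}t\rangle .
\]
\end{lem}

\begin{proof}
Let $\phi_k(t)$ be the kernel of the multiplier $e^{-it|\xi|^2}\rho((\xi-\xi_k)/CK_k^\alpha)$. By scaling and a Galilean transformation, the claim reduces to $|e^{it\Delta}\psi(x)|\lesssim\langle t\rangle^{-3/2}\langle x/\langle t\rangle\rangle^{-4}$ for a Schwartz function $\psi$. This is clear for $|t|\le1$. For $|t|\ge1$ it follows from the explicit kernel of $e^{it\Delta}$.
\end{proof}

We also use that \eqref{nls} has a global solution in $C(\R;H^\infty)$, with conserved mass, for every $u_0\in H^\infty$; see \cite{Tao}.

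\section{Short time estimates}

A wave packet with frequency $K$ and width $K^{-\alpha}$ disperses in time $K^{-2\alpha}$. It is therefore useful to let the solution run for a short time before estimating any energy, as Dodson \cite{Do2} and Shen and Wu \cite{SW} did for data in $\dot H^{1/2}$. For our data, the interaction of packets that travel together need not belong to $H^{1/2}$. We put this interaction into the dispersive part of the solution.

In this section we assume that
\begin{equation}\label{ind}
\frac\alpha2<\gamma<\frac12,\qquad \sigma=\frac12+\kappa<\sigma_0,\qquad 0<\kappa\le\min\Big(\frac14,\gamma-\frac\alpha2\Big),
\end{equation}
and that $u$ solves \eqref{nls} with
\begin{equation}\label{data}
u_0=f+g,\qquad \|f\|_{M^{\gamma+3\alpha/2,\alpha}_{1,1}}+\|g\|_{H^{\sigma_0}}\le A_0 ,
\end{equation}
where $f$ and $g$ have compact spectra. Constants may depend on $A_0$ and on the indices, but not on these spectra.

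\begin{prop}\label{short}
There are $t_0\in(0,1]$, depending only on $A_0$ and the indices, and a solution $v$ of $iv_t+\Delta v=0$ on $[t_0,\infty)$ with compact spectrum, such that
\begin{gather}
\|u\|_{L^5([0,t_0]\times\R^3)}+\|u(t_0)-v(t_0)\|_{H^\sigma}\lesssim1,\label{sh1}\\
\sum_k\sup_{t\ge t_0}\Big(K_k^\gamma\|\bx_kv(t)\|_2+K_k^{\gamma+3\alpha/2}t^{3/2}\|\bx_kv(t)\|_\infty\Big)\lesssim1 .\label{sh2}
\end{gather}
If $3\gamma-\alpha\ge1$, then $v=e^{it\Delta}f$ and $\|u-e^{it\Delta}f\|_{L^\infty([0,t_0];H^\sigma)}\lesssim1$.
\end{prop}

\begin{proof}
{\bf Step 1. Construction of $v$.} Fix $C_0$ so that $CK_k^\alpha\le K_k/100$ and $|\xi_k|\ge K_k/2$ whenever $K_k\ge C_0$. Call $(k_1,k_2,k_3)$ \emph{coherent} if $K=\max_iK_{k_i}\ge C_0$ and $|\xi_{k_i}-\xi_{k_j}|\le K/10$ for all $i,j$. Put
\begin{gather*}
\Rr(v_1,v_2,v_3)=\sum_{\rm coherent}\bx_{k_1}v_1\,\overline{\bx_{k_2}v_2}\,\bx_{k_3}v_3,\qquad \Rr(v)=\Rr(v,v,v),\\
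\|v\|_{Z^b}=\sum_kK_k^b\sup_{t\ge0}\Big(\|\bx_kv\|_2+K_k^{-3\alpha/2}\langle K_k^{2\alpha}t\rangle^{3/2}\|\bx_kv\|_\infty\Big).
\end{gather*}
Let $\mathcal DF=\int_0^{\min(t,t_0)}e^{i(t-\tau)\Delta}F(\tau)\,d\tau$. The number $t_0$ will be chosen in Step 2, and the constants in Step 1 do not depend on it.

In a coherent term $F$ we have $K_{k_i}\sim K$. The spectrum of $F$ meets $O(1)$ blocks, all with $K_k\sim K$. If the three suprema in the definition of $Z^b$ equal $1$, then
\[
\|F\|_{L^1L^2}\lesssim K^\alpha,\qquad \|F(t)\|_1\lesssim K^{3\alpha/2}\langle K^{2\alpha}t\rangle^{-3/2}.
\]
Lemma \ref{pack} and the inequality $\langle t\rangle^{-3/2}*\langle t\rangle^{-3/2}\lesssim\langle t\rangle^{-3/2}$ now give, for $b=b_1+b_2+b_3-\alpha$,
\begin{equation}\label{tri}
\|\mathcal D\Rr(v_1,v_2,v_3)\|_{Z^b}+\sum_kK_k^b\|\bx_k\Rr(v_1,v_2,v_3)\|_{L^1L^2}\lesssim\prod_i\|v_i\|_{Z^{b_i}} .
\end{equation}
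Also $\|e^{it\Delta}f\|_{Z^\gamma}\lesssim1$. Define $v^{(-1)}=0$ and $v^{(j)}=e^{it\Delta}f-i\mathcal D\Rr(v^{(j-1)})$. By induction,
\[
\|v^{(j)}\|_{Z^\gamma}+\|v^{(j)}-v^{(j-1)}\|_{Z^{\gamma+j(2\gamma-\alpha)}}\lesssim_j1 .
\]
Take the least $j\ge0$ with $\gamma+(j+1)(2\gamma-\alpha)\ge1$, and set $v=v^{(j)}$. Then \eqref{sh2} holds, and $\sum_kK_k^\gamma\|\bx_kv\|_S\lesssim1$. On $[0,t_0]$ we have $iv_t+\Delta v=\Rr(v)$, up to an error that is bounded in $L^1H^1$.

{\bf Step 2. The remainder.} Let $w=u-v$, so that $w(0)=g$. We regard $u$ as a sum of pieces $z$, each with a frequency $K(z)$ and a radius $r(z)$. The pieces are
\begin{itemize}
\item the blocks $\bx_kv$, with frequency $K_k$ and radius $\sim K_k^\alpha$;
\item the functions $w_{\le1}$ and $w_K$, $K\ge2$, with frequency $1$ and $K$ respectively, and radius comparable to the frequency.
\end{itemize}
Let $Y(\tau)$ be the sum of $K(z)^\sigma\|z\|_{S([0,\tau])}$ over the pieces of $w$. This is a finite continuous function, and $Y(0)\lesssim1$. By \eqref{ind},
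\[
\sum_zr(z)^{1/2}K(z)^\kappa\|z\|_{S([0,\tau])}\lesssim1+Y(\tau).
\]
The function $|u|^2u-\Rr(v)$ is a sum of products of three pieces. Label them so that $K=K(z_1)$ is the largest frequency. We claim that
\begin{equation}\label{prod}
K^\sigma\|z_1z_2z_3\|_{L^{10/7}_{t,x}}\lesssim\tau^{\kappa/2}\prod_ir(z_i)^{1/2}K(z_i)^\kappa\|z_i\|_S .
\end{equation}
If $K<C_0$, put $z_1$ in $L^{10/3}_{t,x}$ and the other two factors in $L^5_{t,x}$. If some factor is a piece of $w$ with frequency at least $K/100$, do the same with that factor in place of $z_1$.

Otherwise $z_1$ is a block of $v$. Since the coherent terms have been removed, another factor, say $z_2$, has its spectrum in a ball at distance $\gtrsim K$ from the ball of $z_1$. Proposition \ref{str}(iii), used with the smaller of the two balls, gives
\[
\|z_1z_2\|_{L^2_{t,x}}\lesssim(r(z_1)r(z_2))^{1/2}K^{-1/2}\|z_1\|_S\|z_2\|_S .
\]
Putting $z_3$ in $L^5_{t,x}$ proves \eqref{prod}.

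Each product has spectrum in $|\xi|\lesssim K$. Hence $Y(\tau)\lesssim1+\tau^{\kappa/2}(1+Y(\tau))^3$. By continuity, $Y(t_0)\lesssim1$ when $t_0$ is small. The remaining assertions follow.
\end{proof}

\section{Global existence and scattering}

For Sobolev spaces, large data scattering holds above the regularity $1/2$ \cite{SZ}. To compare with this, we attach to $M^{s,\alpha}_{p,q}$ the index
\[
s_*=s-3\alpha\Big(\frac1p-\frac12\Big).
\]
If $p,q\le2$, then $M^{s,\alpha}_{p,q}\subset H^{s_*}$. Testing on $\mathscr F^{-1}\eta^\alpha_k$ shows that $s_*$ cannot be increased. Define
\[
\gamma_\alpha=\begin{cases}\frac{15}{31},&0\le\alpha\le\frac{11}{62},\\[2pt] \frac34-\frac{3\alpha}2,&\frac{11}{62}\le\alpha\le\frac38,\\[2pt] \frac\alpha2,&\frac38\le\alpha<1.\end{cases}
\]
Note that $\alpha/2\le\gamma_\alpha<1/2$ for every $\alpha<1$.

\begin{thm}\label{main}
Let $0\le\alpha<1$, $0<p,q<2$, $r=\max(1,p,q)$, and
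\begin{equation}\label{cond}
s_*>\frac12-\Big(\frac2r-1\Big)\Big(\frac12-\gamma_\alpha\Big).
\end{equation}
For every $u_0\in M^{s,\alpha}_{p,q}$, equation \eqref{nls} has a unique solution $u\in C(\R;H^{s_*})\cap L^5(\R\times\R^3)$, and
\begin{equation}\label{L5}
\|u\|_{L^5(\R\times\R^3)}\le C\big(\|u_0\|_{M^{s,\alpha}_{p,q}}\big)
\end{equation}
with a nondecreasing function $C$. There are $u_\pm\in H^{s_*}$ such that $\|u(t)-e^{it\Delta}u_\pm\|_{H^{s_*}}\to0$ as $t\to\pm\infty$. For data in a bounded subset of $M^{s,\alpha}_{p,q}$ one has $\|u-u'\|_{L^\infty L^2}\lesssim\|u_0-u_0'\|_2$.

In particular, this holds for $M^{s,\alpha}_{1,1}$ whenever $\alpha\ge3/8$ and $s>2\alpha$.
\end{thm}

In Section 6 we show that the last range cannot be enlarged, except possibly by its endpoint. The theorem rests on the following estimate.

\begin{prop}\label{apr}
Let $u,v,t_0$ be as in Section 3, with $\gamma>\gamma_\alpha$. Then there is $\sigma_1\in(1/2,\sigma]$, depending only on the indices, such that
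\[
\|u\|_{L^5([t_0,\infty)\times\R^3)}+\sup_{t\ge t_0}\|u(t)-v(t)\|_{H^{\sigma_1}}\lesssim1 .
\]
\end{prop}

\begin{remk}\rm
The frequencies of $v$ below $N$ may carry energy $N^{2-2\gamma}$, which exceeds the critical amount $N$. The main point of the proof is that only $O(N^{1-\ep})$ of this energy can pass to $u-v$. For small $\alpha$, the reason is that a fast packet meets each portion of the mass only briefly.

Several tools come from earlier work. Truncated energies and the Morawetz estimate are used as in \cite{CKSTT}. An energy containing the kinetic part of $u-v$ and the potential part of $u$ occurs in the random data theory \cite{KMV}. The one-directional interaction functional in Step 5 is of the type used by Planchon and Vega \cite{PV} and by Ifrim and Tataru \cite{IT}. The recursion in frequency is modelled on Dodson's long time Strichartz estimates \cite{Do1}. When $f=0$, the conclusion is the theorem of Su and Zhao \cite{SZ}, who proved it through an almost conservation law that is uniform in time. Our proof does not invoke their result.
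\end{remk}

\begin{proof}[Proof of Proposition \ref{apr}]
Let $w=u-v$. All norms are taken on $I\times\R^3$ with $I=[t_0,T]$, and no constant will depend on $T$. Put $\beta=\min(1,\gamma+3\alpha/2)$. By \eqref{sh2}, $v$ is bounded in $L^\infty H^\gamma$, $L^\infty_{t,x}$, $L^2L^\infty$ and $L^5_{t,x}$, and
\begin{equation}\label{vdec}
\|v_{>L}\|_{L^2L^\infty}\lesssim L^{-\beta},\qquad\|\nabla v_{\le L}\|_{L^2L^\infty}\lesssim L^{1-\beta}\qquad(L\ge1).
\end{equation}

We distinguish two cases. In each we fix $0<\ep\le\min(1/9,2\kappa)$, and we attach a dyadic number $N_0$ to every large dyadic $N$.
\begin{itemize}
\item[] {\bf Case 1:} $\alpha>11/62$. Then $\beta>3/4$. Take $\ep\le\beta-\frac34$ and $N_0\sim N^{4/9}$.
\item[] {\bf Case 2:} $\alpha\le11/62$. Then $\gamma>15/31$ and $v=e^{it\Delta}f$. Take $\ep\le\frac{31}{32}(\gamma-\frac{15}{31})$ and $N_0\sim N^{31/32}$.
\end{itemize}
Write
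\[
[z,z']=\sup_{y\in\R^3}\|z(t,x+y)z'(t,x)\|_{L^2_{t,x}} .
\]
Convolving an entry with an integrable kernel increases this quantity at most by the $L^1$ norm of the kernel. We use this without comment to remove frequency projections. Define
\begin{gather*}
B(L)=[u,u_{>L}]^2,\qquad D(L)=B(L)+[u,v_{>L}]^2+L^{-3/2},\\
\mathcal E(L)=\sup_{t\in I}\big(\|\nabla w_{\le L}\|_2^2+\|u_{\le L}\|_4^4\big),
\end{gather*}
and consider the statement
\begin{equation}\tag{$H_N$}
B(K)\le K^{-1-\ep}\quad\text{and}\quad\mathcal E(K)\le K^{1-\ep/2}\qquad\text{for all dyadic }K\ge N .
\end{equation}
Since $u$ and $v$ are smooth and $I$ is compact, $(H_N)$ holds for some large $N$. We shall prove that $(H_N)$ implies $(H_{N/2})$ for all $N\ge N_*$, where $N_*$ depends only on $A_0$ and the indices.

Assume $(H_N)$. Let $\Lambda\ge64$ be an absolute dyadic constant, to be fixed in Step 5, and fix an integer $n_0\ge4/\ep$. From now on $L$ is a dyadic number with $\frac12\Lambda^{-n_0}N\le L\le N$, so that $L\sim N$. Put
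\[
P=P_{\le64L},\qquad U=Pu,\qquad V=Pv_{>N_0},\qquad W=U-V=Pw+v_{\le N_0}.
\]
Then
\begin{equation}\label{Weq}
iW_t+\Delta W=P(|u|^2u)=|U|^2U+\Nn,\qquad u=W+v_{>N_0}+w_{>64L},
\end{equation}
where the second equality defines $\Nn$.

We record some immediate bounds. The choice of $N_0$ gives $\|\nabla v_{\le N_0}\|_2^2\lesssim N^{1-\ep}$. From $(H_N)$ and Bernstein's inequality we obtain, uniformly in $t$,
\begin{equation}\label{basic}
\begin{gathered}
\|W\|_2\lesssim1,\qquad \|\nabla W\|_2^2+\|W\|_4^4\lesssim N,\qquad \|u\|_3+\|W\|_3\lesssim N^{1/6},\\
\|w_{>L}\|_2\lesssim N^{-1/2},\qquad \|u_{>L}\|_3\lesssim1,\qquad \|U\|_\infty+\|u_{\le L}\|_\infty\le L .
\end{gathered}
\end{equation}
The last inequality holds for large $N$, since its left side is $O(N^{1-\ep/8})$. In both cases $N_0^{-\beta}\lesssim N^{-1/3}$ and $N_0^{-\gamma}N^{-\beta}\lesssim N^{-3/4}$. So \eqref{vdec} gives
\begin{equation}\label{vsmall}
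\|v_{>N_0}\|_{L^2L^\infty}\lesssim N^{-1/3},\qquad [v_{>N_0},w_{>L}]+[v_{>N_0},v_{>L}]\lesssim N^{-3/4}.
\end{equation}

{\bf Step 1. The commutator.} Let $X=1+\|u\|^4_{L^4_{t,x}}$, $l=u_{\le L}$ and $h=u_{>L}$. Since $Pl=l$ and $P(|l|^2l)=|l|^2l$, every term of $\Nn$ contains $h$. Therefore, for $j=0,1$,
\begin{equation}\label{crude}
\begin{gathered}
\|\Nn\|_{L^2_{t,x}}\lesssim LB(L)^{1/2},\qquad\|\Nn\|_{L^2L^{6/5}}\lesssim N^{1/6}B(L)^{1/2},\\
\iint|\Nn||\nabla^jW|\lesssim L^jB(L)^{1/2}X^{1/2}.
\end{gathered}
\end{equation}
For the first bound, a factor $l$ is put in $L^\infty_{t,x}$. If there is none, we use Bernstein's inequality from $L^{6/5}$ to $L^2$ and $\|h\|_3\lesssim1$. The same argument gives
\begin{equation}\label{G}
\|P(|u|^2u)-|l|^2l\|_{L^2_{t,x}}\lesssim LB(L)^{1/2}.
\end{equation}

We also need a finer bound. If $A(t,x)$ is bounded and has spectrum in $|\xi|\le2L$, then
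\begin{equation}\label{fine}
\Big|\iint A\bar\Nn\,\nabla^jW\Big|\lesssim\|A\|_{L^\infty_{t,x}}L^jD(L)\quad(j=1,2),\qquad
\Big|\iint A\bar\Nn\,W_t\Big|\lesssim\|A\|_{L^\infty_{t,x}}L^2D(L).
\end{equation}
To prove it, write $\Nn=\Nn_1+\Nn_2$, where $\Nn_1$ is the part that is linear in $h,\bar h$. The symbol of $\Nn_1$ vanishes at output frequencies $|\xi|\le60L$. Hence $\bar\Nn_1$ integrates to zero against $A\nabla^jW_{\le L}$ and against $A|l|^2l$. Since $W_{>L}=Pw_{>L}$, the remaining terms satisfy
\begin{gather*}
\iint|\Nn_1||\nabla^jW_{>L}|\lesssim L^j[u,h][u,w_{>L}],\qquad
\iint|\Nn_2||\nabla^jW|\lesssim L^j[u,h][W,h],\\
\iint|\Nn_2||l|^3\lesssim L^2[u,h]^2 .
\end{gather*}
By \eqref{vsmall}, each bracket is $O(D(L)^{1/2})$. Together with \eqref{Weq}, \eqref{crude} and \eqref{G}, this proves \eqref{fine}.

{\bf Step 2. The Morawetz estimate.} In this step $L=N$. Write
\[
iW_t+\Delta W=|W|^2W+\Ff,\qquad \Ff=\Nn+\Ff',\qquad|\Ff'|\lesssim(|W|^2+|V|^2)|V| .
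\]
We have $\|V\|^4_{L^4_{t,x}}\lesssim1$ and $\|u_{>64N}\|_{L^4_{t,x}}^4\lesssim B(N)$. Thus $X\sim1+\|W\|^4_{L^4_{t,x}}$. By \eqref{vsmall} and \eqref{crude},
\[
\|\Ff'\|_{L^1L^2}+\iint|\Ff||W|\lesssim N^{-1/3}X^{1/2}.
\]
Apply Lemma \ref{mor} to $W$, with $m\lesssim1$ and $E\lesssim N$. We have $\mathcal M(|W|^2W)\ge0$. All terms containing $\Ff$ are $O(N^{1/6}X^{1/2})$, except possibly $\iint\bar\Nn A\cdot\nabla W$.

In that term split $A=A_{\le N}+A_{>N}$. By \eqref{vdec}, $D(N)\lesssim N^{-1/2}$, so \eqref{fine} bounds the part with $A_{\le N}$ by $CN^{1/2}$. Also $|A_{>N}|\lesssim N^{-1}\|\nabla A\|_\infty\lesssim N^{-1/2}$, so \eqref{crude} bounds the other part by $CX^{1/2}$. Hence $X\lesssim N^{1/2}+N^{1/6}X^{1/2}$, and we conclude that
\begin{equation}\label{X}
X\lesssim N^{1/2},\qquad\iint|\Ff||W|\lesssim1,\qquad\iint|\Ff||\nabla W|\lesssim N^{3/4}.
\end{equation}

{\bf Step 3. Interaction with the rough wave.} We claim that
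\begin{equation}\label{src}
[u,v_{>L}]\lesssim N^{-3/4},\qquad \Sigma:=\iint|U|^2(|\nabla W|+|\nabla V|)|\nabla V|\lesssim N^{1-\ep}.
\end{equation}
In Case 1 the first bound follows from \eqref{vdec}. For the second, \eqref{X} gives
\[
\Sigma\lesssim X^{1/2}N^{1/2}N^{1-\beta}+N^{2-2\beta}\lesssim N^{7/4-\beta}\le N^{1-\ep}.
\]
The rest of this step concerns Case 2, where we follow each packet separately.

Let $|\xi|\sim K\gtrsim N_0$, $R\ge1$ and $y\in\R^3$. Let $I'\subset I$ be an interval of length at most $R$, and put $\chi=\langle(x-y-2t\xi)/R\rangle^{-1}$. We prove that
\begin{align}
\int_{I'}\!\int\chi^2|W|^2&\lesssim R\,(K^{-1}+NK^{-2}),\label{pa}\\
\int_{I'}\!\int\chi^4|W|^2|\nabla W|&\lesssim R^{1/2}(N/K)^{16/11}N^{5/11}\qquad\text{if }K\lesssim N.\label{pb}
\end{align}
Both will be obtained through H\"older's inequality from Lebesgue norms of $W$ and $\nabla W$, weighted by powers of $\chi$. For $L<N$, the function $W$ is $P_{\le64L}$ applied to the one for $L=N$, and $P_{\le64L}$ is uniformly bounded in these norms. So it suffices to estimate these norms for $L=N$.

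\emph{Proof of \eqref{pa}.} Let $\omega=\xi/|\xi|$ and $\zeta=\omega\cdot(x-y-2t\xi)/R$. Then
\[
\frac d{dt}\int|W|^2\arctan\zeta=\frac2R\int\frac{\omega\cdot\im(\bar W\nabla W)-|\xi||W|^2}{1+\zeta^2}+2\int\im(\bar W\Ff)\arctan\zeta .
\]
Use $|W||\nabla W|\le\frac12|\xi||W|^2+\frac1{2|\xi|}|\nabla W|^2$ and integrate over $I'$. Since $\chi^2\le(1+\zeta^2)^{-1}$, the bounds \eqref{basic} and \eqref{X} give \eqref{pa}.

We draw some consequences before proving \eqref{pb}. Let $c_k=K_k^{\gamma+3\alpha/2}\|\bx_kf\|_1$, so that $\sum c_k\lesssim1$. Divide $I$ at the times $2,4,8,\dots$. On the $j$-th part, Lemma \ref{pack} shows that
\begin{equation}\label{avg}
|\bx_kv|+K_k^{-1}|\nabla\bx_kv|\lesssim c_kK_k^{-\gamma}R^{-3/2}\int\chi^4\,d\nu(y),\qquad R=2^jK_k^\alpha,\quad\xi=\xi_k,
\end{equation}
where $\nu$ is a probability measure. The same is true after applying the projections that define $V$ and $v_{>L}$. Insert \eqref{avg} into \eqref{pa}, and sum in $j$ and $k$. This gives
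\begin{equation}\label{WV}
[W,v_{>L}]\lesssim N^{-\frac12-\gamma},\qquad [W,\nabla V]\lesssim N^{\frac12}N_0^{-\gamma},\qquad [W,V]\lesssim N^{\frac12}N_0^{-1-\gamma}\lesssim N^{-\frac12}.
\end{equation}
The first part of \eqref{src} now follows from \eqref{vdec}, \eqref{Weq}, \eqref{basic} and \eqref{vsmall}. Moreover, $[V,V]\lesssim N_0^{-2\gamma}\lesssim N^{-1/2}$. For $L=N$ we therefore have $\|\Ff\|_{L^2L^{6/5}}\lesssim N^{1/6}N^{-1/2}$, and hence
\begin{equation}\label{gradF}
\|\nabla\Ff\|_{L^2L^{6/5}}\lesssim N^{2/3}.
\end{equation}

\emph{Proof of \eqref{pb}.} Cut $I'$ into $O(K)$ intervals $J$ of length $\tau=R/K$, the last one possibly shorter. Let $\chi_J$ be $\chi$ frozen at one time of $J$, so that $\chi_J\sim\chi$ on $J$. Define
\begin{gather*}
m_J=\frac N{K^2}+\sup_J\|\chi_JW\|_2^2+\int_J\!\int|\Ff||W|,\qquad p_J=\int_J\!\int|\Ff||\nabla W|,\\
n_J=\|\nabla\Ff\|_{L^2(J;L^{6/5})},\qquad X_J=\int_J\!\int|\chi_JW|^4,\qquad Y_J=\int_J\!\int\chi_J^4|W|^2|\nabla W| .
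\end{gather*}
The supremum of a function on $J$ is at most its mean plus its variation. So if $|J|=\tau$, the mass identity gives
\[
m_J\lesssim\frac1\tau\int_J\!\int\chi^2|W|^2+\frac N{K^2}+\int_J\!\int|\Ff||W| .
\]
For the last interval we simply use $m_J\lesssim1$. By \eqref{pa}, \eqref{X} and \eqref{gradF},
\begin{equation}\label{sums}
\sum m_J\lesssim N/K,\qquad\sum p_J\lesssim N^{3/4},\qquad\sum n_J^2\lesssim N^{4/3}.
\end{equation}

Apply Lemma \ref{mor} on $J$ to $z=\chi_JW$, with $m=m_J$ and $E\lesssim N$. The forcing term is $|W|^2z+[\Delta,\chi_J]W+\chi_J\Ff$. Since $m_J\ge N/K^2$, we have
\[
\mathcal M(|W|^2z)=\frac12\iint|W|^4(\chi_J^2\dv A+A\cdot\nabla\chi_J^2)\ge-C\frac{m_JN}K\ge-Cm_J^{3/2}N^{1/2},
\]
and the commutator satisfies $\|[\Delta,\chi_J]W\|_{L^1(J;L^2)}\lesssim N^{1/2}/K\le m_J^{1/2}$. It follows that
\begin{equation}\label{XJ}
X_J\lesssim m_J^{3/2}N^{1/2}+m_Jp_J,\qquad Y_J\lesssim(X_JN\tau)^{1/2},
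\end{equation}
where the second bound is the Cauchy--Schwarz inequality. By \eqref{sums}, the intervals with $p_J>(m_JN)^{1/2}$ contribute at most
\begin{equation}\label{bad}
C\sum(m_Jp_JN\tau)^{1/2}\lesssim R^{1/2}(N/K)N^{3/8}.
\end{equation}

On the other intervals $X_J\lesssim m_J^{3/2}N^{1/2}$, so that
\begin{equation}\label{Y1}
Y_J\lesssim m_J^{3/4}N^{3/4}\tau^{1/2}.
\end{equation}
For these intervals we derive a second bound, which is better when $m_J$ is small. The function $\chi_J^2\nabla W$ solves the Schr\"odinger equation with forcing term
\[
[\Delta,\chi_J^2]\nabla W+\chi_J^2\nabla(|W|^2W)+\chi_J^2\nabla\Ff .
\]
Put the first term in $L^1L^2$ and the other two in $L^2L^{6/5}$. Since $\|\nabla W\|_3\lesssim N$, Proposition \ref{str}(i) gives
\[
\|\chi_J^2\nabla W\|_{L^2(J;L^6)}\lesssim N^{1/2}+\frac{N^{3/2}}K+NX_J^{1/2}+n_J\lesssim m_J^{3/4}N^{5/4}+n_J .
\]
Here we used $m_J\ge N/K^2$ and $K\lesssim N$. Interpolation between $L^2$ and $L^4$ gives
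\[
\|\chi_JW\|^2_{L^4(J;L^{12/5})}\le m_J^{2/3}X_J^{1/6}\tau^{1/3}.
\]
Consequently
\begin{equation}\label{Y2}
Y_J\lesssim m_J^{5/3}N^{4/3}\tau^{1/3}+m_J^{11/12}N^{1/12}\tau^{1/3}n_J .
\end{equation}
Take the geometric mean of \eqref{Y1} and the first term of \eqref{Y2}, with weights $8/11$ and $3/11$. This yields
\[
Y_J\lesssim m_JN^{10/11}\tau^{5/11}+m_J^{11/12}N^{1/12}\tau^{1/3}n_J .
\]
By \eqref{sums}, the sum over these intervals is at most a constant times
\[
R^{5/11}(N/K)^{16/11}N^{5/11}+R^{1/3}(N/K)^{5/4}N^{5/12}.
\]
Together with \eqref{bad}, this proves \eqref{pb}.

Only blocks with $N_0\lesssim K_k\lesssim N$ occur in $V$. By \eqref{avg} and \eqref{pb},
\[
\iint|W|^2|\nabla W||\nabla V|\lesssim\sum_{K_k\gtrsim N_0}c_kN^{21/11}K_k^{-\gamma-5/11}\lesssim N^{1-\ep},
\]
because $\frac{31}{32}(\frac{15}{31}+\frac5{11})=\frac{10}{11}$. The other terms of $\Sigma$ are bounded by
\[
C[W,\nabla V]^2+C\|V\|^2_{L^2L^\infty}N^{2-2\gamma}\lesssim N^{2/3}.
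\]
This completes the proof of \eqref{src}.

{\bf Step 4. The energy.} Let $e=|\nabla W|^2+\frac12|U|^4$. From \eqref{Weq} and $V_t=i\Delta V$ we obtain
\begin{equation}\label{en}
\partial_te+\dv\mathcal J=-2\re(\bar\Nn W_t)+2\im\big(\nabla(|U|^2\bar U)\cdot\nabla V\big)=:\Gamma,
\end{equation}
where $\mathcal J=-2\re(W_t\nabla\bar W)+2\im(|U|^2\bar U\nabla V)$. By \eqref{fine} and \eqref{src}, every weight $A$ as in \eqref{fine} satisfies
\begin{equation}\label{Gam}
\Big|\iint A\Gamma\Big|\lesssim\|A\|_{L^\infty_{t,x}}N^2b,\qquad b:=B(L)+N^{-1-\ep}.
\end{equation}
By \eqref{sh1}, $\int e(t_0)\lesssim N^{2-2\sigma}+N^{1-\ep}\lesssim N^{1-\ep}$. Take $L=N$, and let $A$ be the indicator function of $[t_0,t]$. We find
\begin{equation}\label{E}
\sup_t\int e\lesssim N^{1-\ep},\qquad\mathcal E(N/2)\lesssim N^{1-\ep}.
\end{equation}
Applying $P_{\le64L}$, we see that the first bound holds for the smaller values of $L$ as well.

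Since $(H_N)$ implies $(H_K)$ for $K\ge N$, the bounds \eqref{src} and \eqref{E} also hold at every higher scale. Thus, for dyadic $K\ge16L$,
\begin{equation}\label{mu}
\mu_K:=\|w_K\|^2_{L^\infty L^2}\lesssim K^{-1-\ep},\qquad\mu_K+D(K/16)\lesssim\frac NK\,b .
\end{equation}

{\bf Step 5. High frequencies.} Let $K\ge16L$. By smooth multipliers with uniformly integrable kernels, split $w_K$ into six parts, each with spectrum in one of the sets $\{\pm\xi_i\ge K/4\}$. It is enough to treat the part $z$ with $\xi_1\ge K/4$.

Let $F=(i\partial_t+\Delta)z$. By frequency support, every term of $F$ contains $u_{>K/16}$. Hence
\begin{equation}\label{Fz}
\iint|F|(|z|+K^{-1}|\nabla z|)\lesssim D(K/16),\qquad\|F\|_{L^2L^{6/5}}\lesssim N^{1/6}D(K/16)^{1/2}.
\end{equation}
Lemma \ref{mor}, Proposition \ref{str}(i) and \eqref{mu} give
\begin{equation}\label{z}
\|z\|^4_{L^4_{t,x}}\lesssim K\mu_K\big(\mu_K+D(K/16)\big)\lesssim N^{-\ep}\frac NKb,\qquad\|z\|^2_{L^2L^6}\lesssim N^{1/3}\frac NKb .
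\end{equation}

It remains to estimate $[W,z]$ for $K\ge\Lambda L$. We use the fact that $z$ travels faster than the energy density $e$. Let $\psi$ be a real even Schwartz function on $\R$ with spectrum in $[-1,1]$ and $\int\psi^2=1$. Put $\psi_L=L^{1/2}\psi(L\,\cdot)$ and
\[
\varrho(t,y)=\int\psi_L(x_1-y)^2|z|^2dx,\qquad j(t,y)=2\im\int\psi_L(x_1-y)^2\bar z\,\partial_1z\,dx .
\]
The function $\psi_L(x_1-y)z$ has spectrum in $\xi_1\ge K/8$. By Plancherel's theorem, $j\ge K\varrho/4$. Also $\varrho\lesssim L\mu_K$. Define
\[
\Qq=\sup_{y\in\R}\iint\varrho(t,x_1+y)\,e(t,x)\,dx\,dt<\infty,\qquad A(t,x)=\int_{-\infty}^{x_1+y}\varrho(t,y')\,dy' .
\]
The weight $A$ has spectrum in $|\xi|\le2L$, and $|A|\lesssim\mu_K$. Moreover
\[
|\partial_tA+j(t,x_1+y)|\le2\int|F||z| .
\]
Differentiate $\int Ae$ in time and use \eqref{en}--\eqref{Fz}. We get
\begin{equation}\label{flux}
\frac K4\Qq\le\sup_y\iint\varrho(t,x_1+y)|\mathcal J|+C\frac{N^{2-\ep}}Kb .
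\end{equation}

Because $\|U\|_\infty\le L$, there is an absolute constant $C_1$ such that
\[
|\mathcal J|\le C_1Le+C_1L^{-1}\big(|\Delta W|^2+|\Nn|^2+|U|^2|\nabla V|^2\big).
\]
The spectrum of $W$ lies in $|\xi|\le128L$. So $|\Delta W|^2$ is at most an absolute multiple of $L^2$ times an average of translates of $|\nabla W|^2$. The integral in \eqref{flux} is therefore at most
\[
C_2L\Qq+C\mu_K\big(\|\Nn\|^2_{L^2_{t,x}}+\Sigma\big)\le C_2L\Qq+C\frac{N^{2-\ep}}Kb ,
\]
with $C_2$ absolute. Fix $\Lambda\ge8C_2$. The term $C_2L\Qq$ can then be absorbed, and
\begin{equation}\label{Q}
\Qq\lesssim N^{-\ep}(N/K)^2b .
\end{equation}

Let $\lambda$ be dyadic with $1/N<\lambda\lesssim L$. Then $W_\lambda$ is the convolution of $\nabla W$ with a kernel bounded by $C\lambda^2\langle\lambda x\rangle^{-4}$. By the Cauchy--Schwarz inequality,
\[
|W_\lambda(t,x)|^2\lesssim\int\theta_\lambda(x_1-x_1')\,e(t,x')\,dx',\qquad\theta_\lambda(y)=\lambda\langle\lambda y\rangle^{-2}.
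\]
Since $\theta_\lambda\lesssim\theta_\lambda*\psi_L^2$, this gives $[W_\lambda,z]^2\lesssim\Qq$. There are $O(\log N)$ such $\lambda$. For the lowest frequencies we use
\[
[W_{\le1/N},z]\le\|W_{\le1/N}\|_{L^\infty L^3}\|z\|_{L^2L^6}\lesssim N^{-1/2}\|z\|_{L^2L^6}.
\]
By \eqref{z} and \eqref{Q}, we obtain
\begin{equation}\label{Wz}
[W,z]^2\lesssim N^{-\ep}(\log N)^2\frac NKb .
\end{equation}

{\bf Step 6. Closing the induction.} By \eqref{Weq},
\[
B(\Lambda L)^{1/2}\le[u,v_{>\Lambda L}]+[v_{>N_0},w_{>\Lambda L}]+[w_{>64L},w_{>\Lambda L}]+[W,w_{>\Lambda L}] .
\]
Estimate the four terms by \eqref{src}, \eqref{vsmall}, \eqref{z} and \eqref{Wz} respectively. The sums over $K$ are geometric. For $N\ge N_*$ we arrive at
\[
B(\Lambda L)\le N^{-\ep/2}\big(B(L)+N^{-1-\ep}\big).
\]
Start from $L=\frac12\Lambda^{-n_0}N$, where $B(L)\lesssim X\lesssim N^{1/2}$, and iterate $n_0$ times. This gives
\[
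B(N/2)\lesssim N^{-3/2}+N^{-1-3\ep/2}.
\]
Together with \eqref{E}, this proves $(H_{N/2})$ if $N_*$ is large enough.

Thus $(H_{N_*})$ holds, and all the estimates above are valid with $N=N_*$. By \eqref{mu}, $w$ is bounded in $H^{\sigma_1}$ for $\sigma_1=\frac12+\frac\ep4$. By \eqref{Fz} and Strichartz's estimate,
\[
\|w_K\|_{L^\infty L^2\cap L^2L^6}\lesssim K^{-(1+\ep)/2}\qquad(K\ge16N_*).
\]
Interpolation and Bernstein's inequality give $\|w_K\|_{L^5_{t,x}}\lesssim K^{-\ep/2}$. Finally, $u_{\le8N_*}$ is bounded in $L^4_{t,x}\cap L^\infty_{t,x}$, and $v$ is bounded in $L^5_{t,x}$. Hence $\|u\|_{L^5_{t,x}}\lesssim1$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vartheta=2/r-1\in(0,1]$. By \eqref{cond}, we can choose $\gamma\in(\gamma_\alpha,1/2)$ and $\sigma_0>1/2$ with $s_*\ge\vartheta\gamma+(1-\vartheta)\sigma_0$. Proposition \ref{emb} gives
\[
M^{s,\alpha}_{p,q}\subset M^{s_*+3\alpha\vartheta/2,\alpha}_{r,r}\subset M^{\gamma+3\alpha/2,\alpha}_{1,1}+H^{\sigma_0}.
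\]
So the data $P_{\le n}u_0$ satisfy \eqref{data} with $A_0\lesssim\|u_0\|_{M^{s,\alpha}_{p,q}}$. By Propositions \ref{short} and \ref{apr} and time reversal, their solutions are uniformly bounded in $L^5(\R\times\R^3)$.

For two solutions on an interval starting at $a$, Strichartz's estimate gives
\[
\|u-u'\|_{L^\infty L^2\cap L^{10/3}_{t,x}}\lesssim\|u(a)-u'(a)\|_2+\big(\|u\|^2_{L^5_{t,x}}+\|u'\|^2_{L^5_{t,x}}\big)\|u-u'\|_{L^{10/3}_{t,x}} .
\]
On bounded intervals the last norm is finite for functions in $L^\infty L^2\cap L^5_{t,x}$. Divide $\R$ into boundedly many intervals on which the $L^5_{t,x}$ norms are small. We obtain the convergence of the approximations to a solution satisfying \eqref{L5}, its uniqueness, and the Lipschitz bound. On the same intervals, the fractional Leibniz rule
\[
\|\langle\nabla\rangle^{s_*}(|u|^2u)\|_{L^{10/7}_{t,x}}\lesssim\|u\|^2_{L^5_{t,x}}\|\langle\nabla\rangle^{s_*}u\|_{L^{10/3}_{t,x}}
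\]
bounds the approximations uniformly, and hence $\langle\nabla\rangle^{s_*}(|u|^2u)\in L^{10/7}(\R\times\R^3)$. This gives continuity and scattering in $H^{s_*}$.
\end{proof}

\section{Global well-posedness in modulation spaces}

For $s\ge0$ and $1\le p\le\infty$, the space $M^s_{p,1}$ is an algebra on which $e^{it\Delta}$ is bounded locally uniformly in $t$. Equation \eqref{nls} is locally well posed there, and a solution continues as long as its norm stays bounded \cite{BO}. We now show that this is always the case in the range of Theorem \ref{main}.

\begin{thm}\label{mod}
Let $1\le p<2$ and $s>\frac12-\frac1{62}(\frac2p-1)$. Then \eqref{nls} is globally well posed in $M^s_{p,1}(\R^3)$ for data of any size. In particular, this holds in $M^s_{1,1}$ for $s>15/31$.
\end{thm}

\begin{proof}
Let $u$ be the solution from Theorem \ref{main}. Since $\alpha=0$, Propositions \ref{short} and \ref{apr} show that $u-e^{it\Delta}f$ is bounded in $H^{\sigma_1}$. So $u(t)$ is bounded in $M_{2,1}+H^{\sigma_1}$.

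{\bf Step 1.} Suppose that $\varphi=\varphi_1+\varphi_2\in M_{2,1}$ and $\|\varphi_1\|_{M_{2,1}}+\|\varphi_2\|_{H^{\sigma_1}}\le A_1$. We show that the solution with data $\varphi$ stays in $M_{2,1}$ for a time depending only on $A_1$.

Fix $1/2<a<\sigma_1$. Since $\varphi_2\in M_{2,1}$, there is a dyadic $n\ge1$ with $\|(\varphi_2)_{>n}\|_{M_{2,1}}\le1$. Put $\omega(r)=r^a+r^{3/2}/n$. Let $Y$ be the Banach space of sums $\sum z_j$, where $z_j$ has spectrum in a ball of radius $r_j\ge1$ with arbitrary centre, normed by
\[
\inf\sum_j\omega(r_j)\|z_j\|_{S([0,\tau])}.
\]
By the Cauchy--Schwarz inequality, $Y\subset C([0,\tau];M_{2,1})$. Cut $\varphi_1$ and $(\varphi_2)_{>n}$ into unit blocks, and cut $(\varphi_2)_{\le n}$ dyadically. This gives $\|e^{it\Delta}\varphi\|_Y\lesssim A_1+1$.

If $r_1\ge r_2\ge r_3$, a product of three pieces has spectrum in a ball of radius $3r_1$. By Proposition \ref{str},
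\[
\omega(3r_1)\|z_1z_2z_3\|_{L^{10/7}_{t,x}}\lesssim\omega(r_1)\|z_1\|_{L^{10/3}_{t,x}}\|z_2\|_{L^5_{t,x}}\|z_3\|_{L^5_{t,x}}\lesssim\tau^{a-1/2}\prod_i\omega(r_i)\|z_i\|_S .
\]
These constants do not depend on $n$. The contraction principle in $Y$ proves the claim. By iteration and uniqueness, $u\in C(\R;M_{2,1})$.

{\bf Step 2.} A product of three unit blocks meets $O(1)$ unit blocks. Placing the weight on the highest frequency, we get
\[
\||u|^2u\|_{M^s_{p,1}}\lesssim\|u\|^2_{M_{\infty,1}}\|u\|_{M^s_{p,1}}\lesssim\|u\|^2_{M_{2,1}}\|u\|_{M^s_{p,1}} .
\]
By Gronwall's inequality, the $M^s_{p,1}$ norm stays bounded on bounded time intervals.
\end{proof}

\section{Sharpness of the regularity conditions}

We finish with two families of examples. The first shows that $s>2\alpha$ is optimal, up to the endpoint, for $M^{s,\alpha}_{1,1}$ with $\alpha\ge3/8$. The second shows that $q<2$ is necessary in order to reach any $s_*<1/2$. We do not know the optimal index for $\alpha<3/8$.

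\begin{thm}\label{sharp}
Let $0\le\alpha<1$ and $0<p,q\le\infty$. Suppose that $s_*<\alpha/2$, or that $q\ge2$ and $s_*<1/2$. Then there are Schwartz data $u_{0,n}\to0$ in $M^{s,\alpha}_{p,q}$ and times $t_n\to0$ such that the solutions satisfy $\|u_n\|_{L^5([0,t_n]\times\R^3)}\to\infty$. Thus \eqref{L5} fails even for small data and short times.
\end{thm}

\begin{proof}
Fix $\phi\ne0$ with $\widehat\phi\in C_c^\infty(\{1<|\xi|<2\})$. Let $u^a$ be the solution with data $a\phi$, where $a\gg1$. Since $H^2$ is an algebra, for small $c$ we have
\[
\|u^a(t)-ae^{it\Delta}\phi\|_{H^2}\lesssim ca\qquad(0\le t\le ca^{-2}).
\]
Hence $\|u^a\|^5_{L^5([0,ca^{-2}]\times\R^3)}\gtrsim a^3$. The $L^5_{t,x}$ norm is unchanged by scaling and by Galilean transformations. Scaling by a factor $\lambda\ge1$ only shortens the time interval. So it suffices to make the data small by these symmetries.

{\bf Case 1.} $s_*<\alpha/2$. Take $u_0=a\lambda e^{i\xi_k\cdot x}\phi(\lambda x)$ with $\lambda=K_k^\alpha$. Its spectrum meets $O(1)$ blocks, and
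\[
\|u_0\|_{M^{s,\alpha}_{p,q}}\lesssim aK_k^{s+\alpha-3\alpha/p}=aK_k^{s_*-\alpha/2}.
\]

{\bf Case 2.} $q\ge2$ and $s_*<1/2$. Take $u_0=a\lambda\phi(\lambda x)$. Its spectrum meets $O(\lambda^{3(1-\alpha)})$ blocks, and $\|\bx_ku_0\|_p\lesssim a\lambda^{-2+3\alpha(1-1/p)}$ for each of them. Therefore
\[
\|u_0\|_{M^{s,\alpha}_{p,q}}\lesssim a\lambda^{s_*-\frac12+3(1-\alpha)(\frac1q-\frac12)}.
\]

In both cases the exponent is negative. Take $a=n$, and then take $|k|$ or $\lambda$ sufficiently large.
\end{proof}

\end{document}
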